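\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A lower bound theorem for polyhedral spheres with any number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hinman asked whether his lower bounds for the face numbers of polytopes, and
with them B\'ar\'any's inequality $f_k\ge\min\{f_0,f_{d-1}\}$, hold for all
strongly regular CW spheres. We show that, for fixed $j$ and $d\to\infty$,
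every strongly regular $(d-1)$-sphere satisfies
$f_{j+1}\ge(1-o(1))\frac{d}{2j+2}f_j$. The cube shows that the constant is
optimal, and no convexity or shellability is assumed. For each fixed $k$, this
gives Hinman's bounds up to a factor $1-o(1)$, and B\'ar\'any's inequality in
all large dimensions. It also determines asymptotically the least number of
$k$-faces of a sphere with at least $n$ vertices, whenever $n$ grows faster
than every power of $d$.
\end{abstract}

\maketitle

\section{Introduction}

How few $k$-faces can a $d$-polytope with $n$ vertices have, and how much of
the answer depends on convexity? For simplicial polytopes the first question
was answered by Barnette \cite{Bar73}. For general polytopes it was raised by
Gr\"unbaum \cite[Sec.~10.2]{Gru03}. Xue \cite{Xue21} settled the range
$n\le2d$, and the case $n=2d+1$ is due to Pineda-Villavicencio and Yost
\cite{PY} and to Xue \cite{XueCW}. Pineda-Villavicencio and Wang \cite{PW}
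have since treated $n\le 3d-1$.

The natural setting for the second question is the class of \emph{strongly
regular spheres}. These are the regular CW spheres in which any two closed
cells meet in a closed cell, possibly empty. The boundary of a $d$-polytope is
a strongly regular $(d-1)$-sphere, and Xue's results in \cite{XueCW} apply to
all such spheres with at most $2d+1$ vertices.

Write $f_k(P)$ for the number of $k$-faces of $P$, and put
\[
\rho(d,k)=\frac12\left[\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}\right].
\]
Hinman found bounds that apply to polytopes with any number of vertices.

\begin{proposition}[Polytopes, \cite{Hin23}]\label{prop:hinman}
Every $d$-polytope $P$ satisfies
\[
f_k(P)\ge\rho(d,k)f_0(P)\quad\text{and}\quad
f_{d-1-k}(P)\ge\rho(d,k)f_{d-1}(P)
\]
for $0\le k\le d-1$. Consequently
\begin{equation}\label{eq:barany}
f_k(P)\ge\min\{f_0(P),f_{d-1}(P)\}.
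\end{equation}
\end{proposition}

Inequality \eqref{eq:barany} answered a question of B\'ar\'any. Its proof uses
solid angles. In \cite{Hin24}, Hinman asked whether the inequalities of
Proposition~\ref{prop:hinman} hold for every strongly regular sphere. He proved
that they do when the face lattice is both CL-shellable and dual CL-shellable.

A general sphere has neither angles nor shellings. We show that, in high
dimension, it nevertheless obeys an asymptotically sharp lower bound, and that
this bound holds for every set of faces of a given dimension. For a set $\A$ of
$j$-faces, let $\nabla\A$ be the set of $(j+1)$-faces that contain some member
of $\A$.

\begin{theorem}\label{thm:main}
For every $j\ge0$ and $\varepsilon>0$ there is a $d_0$ with the following
property. If $d\ge d_0$ and $\A$ is any set of $j$-faces of a strongly regular
$(d-1)$-sphere, then
\[
|\nabla\A|\ge(1-\varepsilon)\frac{d}{2j+2}\,|\A|.
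\]
The same holds in every lattice of length $d+1$ that is Gorenstein* over
$\F_2$.
\end{theorem}

The $d$-cube has $f_{j+1}/f_j=(d-j)/(2j+2)$, so the constant cannot be
improved. The consequences for the questions above are as follows.

\begin{corollary}\label{cor:main}
Fix $k\ge1$ and let $d\to\infty$. The following hold uniformly over all
strongly regular $(d-1)$-spheres.
\begin{enumerate}
\item $f_k\ge(1-o(1))\rho(d,k)f_0$ and
$f_{d-1-k}\ge(1-o(1))\rho(d,k)f_{d-1}$.
\item For large $d$ we have $f_0<f_1<\dots<f_k$ and
$f_{d-1}<f_{d-2}<\dots<f_{d-1-k}$. In particular, \eqref{eq:barany} holds for
the faces of dimensions $k$ and $d-1-k$.
\item Suppose that $\log n/\log d\to\infty$. Then the least number of
$k$-faces of a strongly regular $(d-1)$-sphere with at least $n$ vertices is
\[
(1+o(1))\,2^{-k}\binom dk n,
\]
and this value is attained asymptotically by simple polytopes.
\end{enumerate}
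\end{corollary}

We do not answer Hinman's question in full. Our $d_0$ grows very quickly with
$j$, and we say nothing about faces of dimension proportional to $d$. In low
dimensions, a short argument gives \eqref{eq:barany} for all $k$ when $d\le8$;
see Proposition~\ref{prop:low}.

The paper is arranged as follows. Section~\ref{sec:prelim} collects background
material, together with a lemma that transfers inequalities from the faces of a
sphere to the whole sphere. Two special cases have to be treated before the
general one. Section~\ref{sec:simple} obtains the right constant for simple
faces, from the hard Lefschetz theorem. Section~\ref{sec:bounded} obtains some
positive constant for faces that lie in boundedly many faces, from Steenrod's
diagonals. In Section~\ref{sec:main} we show that each $j$-face is either
almost simple, or gains so much in the transfer that any positive constant is
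enough.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical lattices}
We call a finite graded lattice \emph{spherical} if it is Gorenstein* over
$\F_2$. This means that, for every interval $[X,Y]$ of length $n\ge1$, the
order complex of the open interval $(X,Y)$ has the $\F_2$-homology of an
$(n-2)$-sphere. The face lattice of a strongly regular sphere, with a top
element adjoined, is spherical; see \cite{Bjo84} for background. Intervals and
duals of spherical lattices are spherical.

An element of height $i+1$ is called an \emph{$i$-face}. The \emph{dimension}
of the lattice is that of its top element, which we count as a face. Thus a
$(d-1)$-sphere gives a lattice of dimension $d$. The \emph{facets} of a face
are the elements it covers. A \emph{flag} of an interval of length $n$ is a
maximal chain $F_0<F_1<\dots<F_n$. We use three standard properties.

\begin{enumerate}[label=(S\arabic*)]
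\item Intervals of length two have four elements. So for $0<i<n$ there is
exactly one way to change $F_i$ and keep the rest of a flag. This is the
\emph{flip at $i$}, an involution on the set of flags.
\item Any two flags of an interval are joined by a sequence of flips.
\item For a nonempty face $H$, let $C(H)$ be the $\F_2$-space with the nonempty
faces of $H$ as a basis, and let $\partial$ send each face to the sum of its
nonempty facets. Then $C(H)$ is a chain complex with the homology of a point.
\end{enumerate}

Property (S2) holds because open intervals of length at least three are
connected. For (S3), filter the order complex of the nonempty faces of $H$ by
dimension.

\subsection{Random flags}
Random flags are always chosen uniformly. An atom $u$ of an interval
\emph{enters} a flag \emph{at step $i$} if $u\le F_i$ and
$u\not\le F_{i-1}$. In that case $F_i=F_{i-1}\vee u$.

\begin{lemma}\label{lem:atom}
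Consider a spherical lattice of length $n$.
\begin{enumerate}
\item If an atom enters a flag at step $i<n$, then after the flip at $i$ it
enters at step $i+1$.
\item For a random flag, given $F_0,\dots,F_i$, each value of $F_{i+1}$ has
probability at most $1/(n-i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The old and new values of $F_i$ meet in $F_{i-1}$, which gives (i). So each
atom is at least as likely to enter at any given step as at step $1$. This is
(ii) for $i=0$. The general case follows on passing to $[F_i,F_n]$.
\end{proof}

Let $P$ be a spherical lattice with top element $\hat1$, and let $\Phi(X,Y)$ be
the number of flags of $[X,Y]$. For $X\le K$, a random flag of $[X,\hat1]$
passes through $K$ with probability
\[
p(K\mid X)=\frac{\Phi(X,K)\,\Phi(K,\hat1)}{\Phi(X,\hat1)}.
\]
If $B$ covers $A$ and $B\le K$, it follows that
\begin{equation}\label{eq:kernel}
p(K\mid B)=\frac{\Phi(B,K)}{\Phi(A,K)}\cdot\frac{p(K\mid A)}{p(B\mid A)}.
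\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\A$ be a set of $j$-faces of $P$, let $e>j$, and let $\alpha,\gamma>0$.
Suppose that each $e$-face $K$ is given a set $\A_K\subseteq\A$ of faces of
$K$, such that
\begin{enumerate}
\item for every $\mathcal S\subseteq\A_K$, at least $\alpha|\mathcal S|$
members of $\nabla\mathcal S$ lie in $K$;
\item $p(K\mid B)\ge\gamma\,p(K\mid A)$ whenever $A\in\A_K$ and $B\le K$ covers
$A$.
\end{enumerate}
Then
\[
|\nabla\A|\ge\alpha\gamma\sum_{A\in\A}\ \sum_{K:\,A\in\A_K}p(K\mid A).
\]
\end{lemma}

\begin{proof}
Fix $K$. Apply (i) to $\mathcal S_x=\{A\in\A_K:\gamma\,p(K\mid A)>x\}$. By
(ii), each resulting face $B$ has $p(K\mid B)>x$. Integration over $x>0$ gives
\[
\sum_{B\in\nabla\A,\ B\le K}p(K\mid B)\ge\alpha\gamma\sum_{A\in\A_K}p(K\mid A).
\]
Now sum over $K$, using $\sum_Kp(K\mid B)=1$.
\end{proof}

\subsection{Steenrod's diagonals}
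Let $\tau$ exchange the two factors of a tensor product, and put
$\Delta_{-1}=0$. The next lemma is Steenrod's construction \cite{Ste47}. We
include a proof because our lattices need not come from CW complexes.

\begin{lemma}\label{lem:steenrod}
For a spherical lattice there are linear maps
$\Delta_i\colon C(\hat1)\to C(\hat1)\otimes C(\hat1)$ of degree $i$, for
$i\ge0$, such that $\Delta_i(H)\in C(H)\otimes C(H)$ for each nonempty face
$H$,
\begin{equation}\label{eq:steenrod}
\partial\Delta_i+\Delta_i\partial=(1+\tau)\Delta_{i-1},
\end{equation}
and $\Delta_j(A)=A\otimes A$ for each $j$-face $A$.
\end{lemma}

\begin{proof}
Put $\Delta_0(v)=v\otimes v$ on vertices, and use induction on $i$ and then on
$\dim H$. The chain $\Delta_i(\partial H)+(1+\tau)\Delta_{i-1}(H)$ is a cycle
of $C(H)\otimes C(H)$. If it has degree zero, it has an even number of terms.
By (S3) it is the boundary of some chain, which we take as $\Delta_i(H)$.

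We prove the last assertion by induction on $j$. Let $j\ge1$. For reasons of
degree, $\Delta_j(A)=aA\otimes A$, $\Delta_j(\partial A)=0$, and
$\Delta_{j-1}(A)=A\otimes x+y\otimes A$ for some $(j-1)$-chains $x$ and $y$.
Equation \eqref{eq:steenrod} with $i=j$ gives $x+y=a\,\partial A$. Now take
$i=j-1$ and a facet $R$ of $A$. The coefficient of $R\otimes R$ in
\eqref{eq:steenrod} gives $x_R+y_R+1=0$. Hence $a=1$.
\end{proof}

\subsection{The hard Lefschetz theorem}
We need the following theorem of Papadakis and Petrotou \cite{PP}, in the form
that follows from \cite[Thm.~1.2]{KX}; see also Adiprasito \cite{Adi18}.

\begin{proposition}\label{prop:HL}
Let $T$ be a simplicial $\F_2$-homology sphere of dimension $t-1$. Let $\K[T]$
be its Stanley--Reisner ring over the rational function field
$\K=\F_2(a_{iv})$, and put $\theta_i=\sum_va_{iv}x_v$ for $1\le i\le t$ and
$\ell=\sum_vx_v$. Then $\K[T]/(\theta_1,\dots,\theta_t)$ vanishes above degree
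$t$, and for $i\le t/2$ multiplication by $\ell^{t-2i}$ is an isomorphism from
its part of degree $i$ to its part of degree $t-i$.
\end{proposition}

\section{Simple faces}\label{sec:simple}

A face $A$ is \emph{simple in $K$} if the interval $[A,K]$ is Boolean. In dual
terms, the next result concerns subcomplexes of simplicial spheres. The idea of
controlling these by the hard Lefschetz theorem is Kalai's \cite{Kal91}. He
used algebraic shifting; we argue directly, so as to work in characteristic
two.

\begin{proposition}\label{prop:simple}
Let $K$ be the top element of a spherical lattice of dimension $t$, and let
$\A$ be a set of $j$-faces that are simple in $K$. Then
\[
|\nabla\A|\ge\frac{t-2j}{2j+2}\,|\A|.
\]
\end{proposition}

\begin{proof}
We may assume that $t>2j$ and $\A\ne\emptyset$. Put $s=t-j$ and $N=|\A|$.

In the dual lattice, the elements lying below members of $\A$ form a simplicial
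complex $X$. It has $N$ maximal faces, all of size $s$, and $|\nabla\A|$ faces
of size $s-1$. Let $Q$ be the dual lattice with its top and bottom removed. Let
$T$ be the complex of all sets $\sigma\cup\{q_1,\dots,q_m\}$ with $m\ge0$,
$\sigma\in X$, $q_i\in Q\setminus X$ and $\sigma<q_1<\dots<q_m$. Subdividing
$X$ barycentrically turns $T$ into the order complex of $Q$. So $T$ is an
$\F_2$-homology $(t-1)$-sphere containing $X$.

By Proposition~\ref{prop:HL} and the Lefschetz decomposition, there is a finite
set of homogeneous elements $g\in\K[T]$ with two properties. The elements
$g\ell^y$ with $0\le y\le t-2\deg g$ form a basis modulo
$(\theta_1,\dots,\theta_t)$, and each $g\ell^{t-2\deg g+1}$ lies in this ideal.
Call
\[
g\,\ell^y\,\theta_{s+1}^{z_1}\cdots\theta_t^{z_j}
\qquad(0\le y\le t-2\deg g,\ z_i\ge0)
\]
a \emph{product}.

For each maximal face $\sigma$ of $X$, take the point supported on $\sigma$ at
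which $\theta_1=\dots=\theta_{s-1}=0$ and $\theta_s=1$. By genericity its
support is exactly $\sigma$. So the monomials $\prod_{v\in\sigma}x_v$ span the
functions on these $N$ points. Hence so do the products of degree at most $s$.

Order the products by increasing degree, then by decreasing
$|z|=z_1+\dots+z_j$, then by $g$, and then lexicographically by $z$. Discard
each product that is, on the $N$ points, a linear combination of earlier ones.
There remain $N$ products $b_1,\dots,b_N$, all of degree at most $s$.

We claim that they are closed under lowering $y$ or any $z_i$. It suffices to
multiply the relation that discards a product by $\ell$ or by $\theta_{s+i}$.
This preserves the order of the terms, unless the exponent of $\ell$ in an
earlier term leaves its range. Such a term is then a multiple of some
$g\ell^{t-2\deg g+1}\in(\theta_1,\dots,\theta_t)$. On the $N$ points it is
therefore a combination of products of smaller degree, or of the same degree
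and larger $|z|$. These are again earlier, and the claim follows.

Put $U=\sum_r(s-\deg b_r)$, a sum of nonnegative terms. Group the $b_r$
according to all their data other than $y$. In each group $y$ runs over an
initial segment of its range, so
\[
\sum_r(\deg g+y)\le Nt/2 .
\]
Next group them according to all their data other than $z_i$. If $z_i$ runs
over $0,\dots,m$ in a group, then $s-\deg b_r\ge m-z_i$ in that group. So
$\sum_rz_i\le U$. Together these bounds give $U\ge Ns-Nt/2-jU$, that is,
\[
U\ge\frac{t-2j}{2j+2}\,N.
\]

It remains to show that $|\nabla\A|\ge U$. On the coordinate subspace of a
maximal face of $X$, each $b_r$ is a polynomial in $\theta_1,\dots,\theta_s$.
The resulting $N\times N$ matrix is nonsingular at $(0,\dots,0,1)$. Thus the
$b_r$ are independent over $\K[\theta_1,\dots,\theta_s]$ in $\K[X]$. Comparing
Hilbert series and multiplying by $(1-\xi)^s$, we get
\[
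\sum_{\sigma\in X}\xi^{|\sigma|}(1-\xi)^{s-|\sigma|}\ge\sum_r\xi^{\deg b_r}
\qquad(0<\xi<1).
\]
Both sides equal $N$ at $\xi=1$. Their terms of first order in $1-\xi$ give
$|\nabla\A|-sN\ge-\sum_r\deg b_r$, as required.
\end{proof}

\section{Faces that lie in few faces}\label{sec:bounded}

For faces that are not simple, the dual cells do not form a simplicial complex,
and the preceding argument is not available. We use ranks of matrices instead.
Ranks of partly specified intersection matrices have been used to study
embeddings of complexes in \cite{PT,Sko}.

\subsection{Two lemmas on matrices}
Let $N$ be a matrix over $\F_2$ with rows and columns indexed by a finite set
$I$. Suppose that each $a\in I$ carries a subset $\sigma(a)$ of a finite set
$V$, with $|\sigma(a)|\le M$. Colour the elements of $V$ red, green or yellow,
independently and uniformly. Let $R$ and $G$ be the sets of red and green
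elements. For $W\subseteq V$ put $I_W=\{a:\sigma(a)\subseteq W\}$.

The first lemma is in the spirit of Karam's comparison of essential and
disjoint rank \cite{Kar}.

\begin{lemma}\label{lem:completion}
Let $c$ be the rank of the submatrix of $N$ on $I_R\times I_G$. Let $e$ be the
least rank of a matrix on $I_G\times I_G$ that agrees with $N$ at all $(a,b)$
with $\sigma(a)\cap\sigma(b)=\emptyset$. Then $\E e\le2^M\,\E c$.
\end{lemma}

\begin{proof}
For $T\subseteq V$, consider the submatrix on
$I_{R\cup T}\times I_{G\setminus T}$. Choose a smallest set $E_T$ of its rows
that spans its row space together with the rows $a$ for which
$T\not\subseteq\sigma(a)$. The number $\delta_T=|E_T|$ does not depend on the
colours in $T$.

Let $a\in I_{R\cup G}$ and $T=\sigma(a)\cap G$. We claim that, on the columns
$I_{G\setminus T}$, row $a$ is a combination of the rows in
$\bigcup_{T'\subseteq T}E_{T'}$. Indeed, on these columns it is a combination
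of $E_T$ and of rows whose green part $T'$ is a proper subset of $T$. By
induction on $|T|$, the claim holds for those rows, on the larger sets of
columns $I_{G\setminus T'}$.

Replacing each row $a\in I_G$ by this combination shows that
$e\le\sum_{T\subseteq G}\delta_T$. As $\delta_T$ is independent of the colours
in $T$,
\[
\E e\le\E\sum_{T\subseteq G}\delta_T=\E\sum_{T\subseteq R}\delta_T.
\]
For $T\subseteq R$, the submatrix in question is the one on $I_R\times I_G$.
Fix $c$ rows that form a basis of its row space. Then $\delta_T$ is at most the
number of basis rows $a$ with $T\subseteq\sigma(a)$. Hence
$\sum_{T\subseteq R}\delta_T\le2^Mc$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $N(a,b)=0$ whenever $\sigma(a)\cap\sigma(b)=\emptyset$. For
$v\in V$, let $e_v$ be the least rank of a square matrix indexed by
$\{a\in I_{G\cup\{v\}}:v\in\sigma(a)\}$ that agrees with $N$ at all $(a,b)$
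with $\sigma(a)\cap\sigma(b)=\{v\}$. Then
\[
\E\sum_{v\in G}e_v\le2^M\rank N.
\]
\end{lemma}

\begin{proof}
Let $c_v$ be the rank of the submatrix with rows in $I_{R\cup\{v\}}$ and
columns in $I_{G\cup\{v\}}$, keeping only the indices $a$ with
$v\in\sigma(a)$. Lemma~\ref{lem:completion}, applied to the sets
$\sigma(a)\setminus\{v\}$ with $v\in\sigma(a)$, gives
$\E e_v\le2^M\,\E c_v$. Neither $e_v$ nor $c_v$ depends on the colour of $v$,
so
\[
\E\sum_{v\in G}e_v\le2^M\,\E\sum_{v\text{ yellow}}c_v.
\]
The submatrices belonging to different yellow elements share no row and no
column. Moreover, a row of one and a column of another carry disjoint sets. So
they are the blocks of a block diagonal submatrix of $N$, and the last sum is
at most $\rank N$.
\end{proof}

\subsection{A linear bound}
For simple faces, the next proposition is a dual form of the
Gr\"unbaum--Kalai--Sarkaria inequality \cite{Adi18}, with a worse constant.

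\begin{proposition}\label{prop:bounded}
For all $j\ge0$ and $M\ge1$ there is a constant $C(j,M)$ with the following
property. Let $\A$ be a set of $j$-faces of a spherical lattice of dimension at
least $2j+1$, each lying in at most $M$ faces. Then
$|\A|\le C(j,M)\,|\nabla\A|$.
\end{proposition}

\begin{proof}
Let $H$ be a face of dimension $h$, where $j\le h\le2j+1$. For $j$-faces $A$
and $A'$, let $\lambda_H(A,A')$ be the coefficient of $A\otimes A'$ in
$\Delta_{2j-h}(H)$. It vanishes unless $A,A'\le H$. We consider square matrices
indexed by the members of $\A$ that lie in $H$. Define
\[
r(H,\A)=\min\rank(\lambda_H+\mu+\beta+\beta^{\mathsf T}),
\]
where $\beta$ is arbitrary and $\mu$ vanishes at all pairs with $A\vee A'=H$.
Put $r_h(\A)=\sum_{\dim H=h}r(H,\A)$. By Lemma~\ref{lem:steenrod}, and since
$\Delta_{-1}=0$,
\[
r_j(\A)=|\A|\quad\text{and}\quad r_{2j+1}(\A)=0.
\]
So it is enough to find constants $C_h$, depending only on $h$, $j$ and $M$,
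such that
\begin{equation}\label{eq:induction}
|\A|\le C_h\bigl(r_h(\A)+|\nabla\A|\bigr)
\end{equation}
for all $\A$ as in the statement. We take $C_j=1$ and use induction on $h$.

Let $h>j$, and colour the $(h-1)$-faces at random as above. Let $\A'$ consist
of the $A\in\A$ such that every $(h-1)$-face containing $A$ is green. Then
$\E|\A'|\ge3^{-M}|\A|$.

Fix an $h$-face $H$, and let $b_H$ be the number of members of $\nabla\A$ in
$H$. Apply \eqref{eq:steenrod} to $H$ with $i=2j-h+1$, and take the part of
bidegree $(j,j)$. This gives
\[
\lambda_H+\lambda_H^{\mathsf T}=\sum_{H'}\lambda_{H'}+D,
\]
where $H'$ runs over the facets of $H$. Here $D$ is the matrix of a chain
$\sum_B(\partial B\otimes x_B+y_B\otimes\partial B)$, with $B$ running over the
$(j+1)$-faces of $H$. Only the faces $B\in\nabla\A$ contribute to our rows and
columns, so $\rank D\le2b_H$.

Let $L=\lambda_H+\mu+\beta+\beta^{\mathsf T}$ have rank $r(H,\A)$, and put
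\[
N=L+L^{\mathsf T}+D=\sum_{H'}\lambda_{H'}+\mu+\mu^{\mathsf T}.
\]
Then $\rank N\le2r(H,\A)+2b_H$. Let $\sigma(A)$ be the set of facets of $H$
that contain $A$. If $\sigma(A)\cap\sigma(A')=\emptyset$, then $A\vee A'=H$ and
so $N(A,A')=0$. Thus Lemma~\ref{lem:local} applies to $N$.

If $A\vee A'$ is a facet $H'$ of $H$, then $\sigma(A)\cap\sigma(A')=\{H'\}$,
and $N$ agrees with $\lambda_{H'}+\mu+\mu^{\mathsf T}$ at $(A,A')$. So any
matrix allowed in the definition of $e_{H'}$ restricts to one allowed in the
definition of $r(H',\A')$, with $\mu$ in the role of $\beta$. Therefore
$r(H',\A')\le e_{H'}$. Also $r(H',\A')=0$ unless $H'$ is green. By
Lemma~\ref{lem:local},
\[
\E\sum_{H'}r(H',\A')\le2^{M+1}\bigl(r(H,\A)+b_H\bigr).
\]

Every $(h-1)$-face is a facet of some $H$, and $\sum_Hb_H\le M|\nabla\A|$.
Summing over $H$ gives
\[
\E\,r_{h-1}(\A')\le2^{M+1}\bigl(r_h(\A)+M|\nabla\A|\bigr).
\]
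Finally, apply the induction hypothesis to $\A'$ and take expectations. As
$\nabla\A'\subseteq\nabla\A$, we obtain \eqref{eq:induction}.
\end{proof}

\subsection{Small intervals}
To use Proposition~\ref{prop:bounded} in an arbitrary sphere, we need many
intervals of bounded size. Questions of this kind go back to Perles and Kalai;
see \cite{Kal90}. The proposition itself supplies what we need.

\begin{lemma}\label{lem:small}
For each $m\ge1$ there are constants $c_1>0$ and $M$ with the following
property. For a random flag of any spherical lattice of length $s=m(m+1)/2$,
the interval $[F_0,F_m]$ has at most $M$ elements with probability at least
$c_1$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the number of flags. For
$\{0,s\}\subseteq S\subseteq\{0,\dots,s\}$, let $f_S$ be the number of chains
whose set of heights is $S$. Suppose that $\Phi\le\Lambda f_S$. Then at least
half of these chains extend to at most $2\Lambda$ flags; call such chains
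\emph{tame}. We begin with $S=\{0,\dots,s\}$ and $\Lambda=1$.

Suppose that $a<b<c$ are consecutive elements of $S$ with $b-a\le c-b$. Fix a
chain with heights $S\setminus\{b\}$. The elements $F_b$ that complete it to a
tame chain are $j$-faces of $[F_a,F_c]$, where $j=b-a-1$. This lattice has
dimension at least $2j+1$, and each such $F_b$ lies in at most $2\Lambda(s+1)$
of its faces. Put $S'=(S\setminus\{b\})\cup\{b+1\}$.
Proposition~\ref{prop:bounded}, summed over the fixed chains, shows that
$\Phi\le\Lambda'f_{S'}$, where $\Lambda'$ depends only on $\Lambda$ and $s$.

Replace $S$ by $S'$ and repeat. Each step decreases $\sum_{i\in S}(s-i)$, so we
stop after at most $s^2$ steps, with $\Lambda$ bounded in terms of $m$. The
gaps between consecutive elements of $S$ are then strictly decreasing. They add
up to $m(m+1)/2$, so the first is at least $m$. There are at least
$\Phi/(2\Lambda)$ tame chains. In any flag extending one of them, $[F_0,F_m]$
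has at most $2\Lambda(s+1)$ elements.
\end{proof}

\section{Main result}\label{sec:main}

Let $\Gamma\ge1$, and consider a spherical lattice of length $n$. Call an atom
$u$ \emph{heavy} if a random flag has $F_1=u$ with probability at least
$1/(\Gamma n)$. There are at most $\Gamma n$ heavy atoms. Let $\eta$ be the
probability that $F_1$ is not heavy.

\begin{lemma}\label{lem:dichotomy}
Fix $\Gamma\ge1$, an integer $t\ge1$ and $\eta_0\in(0,1)$, and let
$n\to\infty$. The following hold for a random flag, uniformly in the lattice.
\begin{enumerate}
\item The interval $[F_0,F_t]$ is Boolean with probability at least
$1-t\eta-o(1)$.
\item If $\eta\ge\eta_0$ and $n$ is large, then $F_t$ contains no heavy atom
with probability at least $c_2$. Here $c_2>0$ depends on $t$ and $\eta_0$, but
not on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\lceil4t/\eta_0\rceil$. Call a flag \emph{bad} if $F_i=F_{i-2}\vee u$
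for some heavy atom $u$ and some $i$ with $2\le i\le q$. Given $F_{i-2}$, there
are at most $\Gamma n$ such values of $F_i$. By (S1) and
Lemma~\ref{lem:atom}(ii), each has probability at most $2/(n-q)^2$. So a flag
is bad with probability $o(1)$. Call a flag \emph{regular} if no bad flag can
be reached from it by at most $q^2$ flips at heights below $q$. Since flips are
bijections, a flag is regular with probability $1-o(1)$.

Take a flag that is not bad, and let $0<i<q$. If a heavy atom $u$ enters at
step $i+1$, then $F_{i-1}\vee u$ is neither $F_i$ nor $F_{i+1}$. So it is the
face introduced by the flip at $i$. Together with Lemma~\ref{lem:atom}(i), this
shows that
\begin{equation}\label{eq:swap}
\text{the flip at $i$ swaps the heavy atoms entering at steps $i$ and $i+1$.}
\end{equation}
Call a step \emph{light} if no heavy atom enters there. By \eqref{eq:swap},
each of the first $q$ steps is light with probability $\eta+o(1)$.

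(i) With probability at least $1-t\eta-o(1)$, the flag is regular and there are
heavy atoms $u_1,\dots,u_t$ entering at steps $1,\dots,t$. By \eqref{eq:swap},
every order of entry of these atoms occurs in some flag of $[F_0,F_t]$ that is
not bad. Each order determines its flag, and these $t!$ flags are closed under
flips. By (S2) they are all the flags of $[F_0,F_t]$. So the elements of this
interval are the joins of subsets of $\{u_1,\dots,u_t\}$, and each such join
contains no further $u_i$. Hence the interval is Boolean.

(ii) For large $n$, the expected number of light steps among the first $q$ is
at least $3q\eta_0/4$. So at least $t$ of them are light with probability at
least $3\eta_0/4-t/q\ge\eta_0/2$. Hence there is a set
$J\subseteq\{1,\dots,q\}$ of size $t$ such that, with probability at least
$c_2=2^{-q}\eta_0/4$, the flag is regular and all steps in $J$ are light. By
\eqref{eq:swap}, a fixed sequence of at most $q^2$ flips maps these flags
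injectively to flags whose first $t$ steps are light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a spherical lattice of dimension $d$, let $\A$ be a set of
$j$-faces, and let $0<\delta<1/2$. We choose constants in the following order.
\begin{itemize}
\item Take an integer $t>j/\delta$, and put $\eta_0=\delta/t$.
\item Take $c_1$, $M$ and $s$ from Lemma~\ref{lem:small}, with $m=j+1$.
\item Take $c_2$ from Lemma~\ref{lem:dichotomy}(ii), with $s$ in place of $t$.
\item Take $\Gamma\ge1$ so large that
$c_1c_2\Gamma\ge2^MC(j,M)/\delta$.
\end{itemize}
These depend only on $j$ and $\delta$. Now let $d$ be large.

For $A\in\A$, the interval $[A,\hat1]$ has length $n=d-j$. Define its heavy
atoms and the number $\eta(A)$ as above. Put
\[
\A_1=\{A\in\A:\eta(A)<\eta_0\},\qquad\A_2=\A\setminus\A_1.
\]

\emph{Case 1: $|\A_1|\ge(1-\delta)|\A|$.}
For each face $K$ of dimension $t+j$, let $\A_K$ consist of the members of
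$\A_1$ that are simple in $K$. By Proposition~\ref{prop:simple}, condition (i)
of Lemma~\ref{lem:transfer} holds with $\alpha=(t-j)/(2j+2)$.

If $A\in\A_K$ and $B\le K$ covers $A$, then $\Phi(B,K)/\Phi(A,K)=1/t$. Also
$p(B\mid A)\le1/n$, by Lemma~\ref{lem:atom}(ii). So \eqref{eq:kernel} gives
condition (ii) with $\gamma=n/t$.

By Lemma~\ref{lem:dichotomy}(i), each $A\in\A_1$ satisfies
$\sum_{K:\,A\in\A_K}p(K\mid A)\ge1-2\delta$. Therefore
\[
|\nabla\A|\ge\frac{t-j}{t}\cdot\frac{n}{2j+2}\,(1-2\delta)|\A_1|
\ge(1-\delta)^2(1-2\delta)\,\frac{d-j}{2j+2}\,|\A|.
\]

\emph{Case 2: $|\A_2|\ge\delta|\A|$.}
For each face $K$ of dimension $2j+1$, let $\A_K$ consist of the $A\in\A_2$
with $A\le K$ such that $[A,K]$ has at most $M$ elements and contains no heavy
atom of $[A,\hat1]$. Proposition~\ref{prop:bounded}, applied to the lattice of
faces of $K$, gives condition (i) with $\alpha=1/C(j,M)$.

If $A\in\A_K$ and $B\le K$ covers $A$, then $\Phi(A,K)\le2^M$ and
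$p(B\mid A)<1/(\Gamma n)$. So \eqref{eq:kernel} gives condition (ii) with
$\gamma=2^{-M}\Gamma n$.

Take $A\in\A_2$ and a random flag of $[A,\hat1]$. With probability at least
$c_2$, the face $F_s$ contains no heavy atom. Given $F_s$, the part of the flag
below it is a random flag of $[A,F_s]$. Lemma~\ref{lem:small} then shows that
$\sum_{K:\,A\in\A_K}p(K\mid A)\ge c_1c_2$. Therefore
\[
|\nabla\A|\ge\frac{c_1c_2\Gamma n}{2^MC(j,M)}\,|\A_2|\ge(d-j)|\A|.
\]

One of the two cases must occur. The theorem follows on taking $\delta$ small
and then $d$ large.
\end{proof}

\begin{remark}
The proof uses only that the intervals other than the whole lattice are
spherical. So Theorem~\ref{thm:main} also holds for strongly regular CW
decompositions of closed $(d-1)$-manifolds.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} to the set of all $j$-faces, for
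$j=0,\dots,k-1$, both in the face lattice and in its dual. This gives (ii). It
also gives (i), and the lower bound in (iii), because $\rho(d,k)$ and
$2^{-k}\binom dk$ are both $(1+o(1))d^k/(2^kk!)$.

For the upper bound in (iii), choose an integer $c\le d-2$ with $c\to\infty$
and $d^{c+1}\le n$. Take a product of $c$ simplices whose dimensions are as
equal as possible and add up to $d-2$. It has $m\le d^c$ vertices. Its product
with a polygon having $\lceil n/m\rceil$ vertices is a simple $d$-polytope with
$n\le f_0\le(1+1/d)n$.

At each vertex, the $k$-faces correspond to the $\binom dk$ sets of $k$ edges.
In all but a proportion $o(1)$ of these sets, the edges come from different
factors, and so span a $k$-cube. Sharing each $k$-face equally among its
vertices gives $f_k\le(2^{-k}+o(1))\binom dkf_0$.
\end{proof}

For edges, planarity can replace Sections~\ref{sec:simple} and
\ref{sec:bounded}. It gives a weaker constant, but one that is valid for every
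$d\ge3$.

\begin{proposition}\label{prop:low}
Every spherical lattice of dimension $d\ge3$ satisfies
$f_2\ge\frac{d-1}{6}f_1$. Moreover, \eqref{eq:barany} holds whenever $k\le3$ or
$k\ge d-4$, and hence for all $k$ when $d\le8$.
\end{proposition}

\begin{proof}
The boundary of a $3$-face is a $2$-sphere, and its dual graph is simple and
planar. So any $m$ of its edges lie in at least $m/3$ of its $2$-faces. Every
edge is simple in every $3$-face containing it. As in Case 1 above,
Lemma~\ref{lem:transfer} applies, now with $\alpha=1/3$ and $\gamma=(d-1)/2$.
This gives the first assertion.

For the second, duality allows us to assume that $1\le k\le3$ and $d\ge2k+1$.
By Lemma~\ref{lem:atom}(ii) each vertex lies in at least $d$ edges, so
$f_1\ge df_0/2\ge f_0$. If $d\ge5$, then (S3) gives $f_2\ge f_1-f_0\ge f_0$. If
$d\ge7$, then $f_2\ge f_1$. By (S3), the boundary map on $3$-faces has rank
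$f_2-f_1+f_0-1$ and a nonzero kernel. Hence $f_3\ge f_0$.
\end{proof}

The first case of \eqref{eq:barany} not covered by these results is $d=9$,
$k=4$. We do not know whether the threshold $d_0$ in Theorem~\ref{thm:main} can
be taken linear in $j$ for fixed $\varepsilon$. If so, the face numbers of every
strongly regular sphere would increase on an initial segment of length
proportional to $d$, as Bj\"orner \cite{Bjo94} proved for simple and simplicial
polytopes.

\end{document}
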